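\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Pricing for Two Matroid Buyers\\ When One Demand Is at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting and V\'egh conjectured that static item prices achieve optimal welfare for two buyers with matroid rank valuations, whatever the order of arrival and the tie-breaking. We prove the conjecture when one matroid has rank or corank at most four, or is the direct sum of such a matroid and a partition matroid. The other matroid is arbitrary, and the prices can be found in polynomial time. The general conjecture remains open. We also show that a natural strengthening of it, in which the cheapest item is prescribed, fails for binary matroids, and that deciding whether a given item can be the cheapest takes exponentially many oracle queries.
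\end{abstract}

\section{Introduction}

Markets with gross substitutes valuations have Walrasian equilibria \cite{KC}, but Walrasian prices do not run a market by themselves. A buyer may have several best bundles, and a wrong choice among them can spoil the allocation \cite{CEFF,Hsu}. Cohen-Addad, Eden, Feldman and Fiat \cite{CEFF} showed that, for unit-demand buyers, optimal welfare can be restored by updating the prices between arrivals. They asked whether this is possible for all gross substitutes valuations. Positive answers were later obtained for several classes of multi-demand markets \cite{BEF,BBS,PX}.

As a first step towards general gross substitutes, D\"utting and V\'egh proposed the case of two buyers with matroid valuations; see B\'erczi, Kakimura and Kobayashi \cite{BKK}. Let $M_1$ and $M_2$ be matroids on a set $S$ of items. We call $(M_1,M_2)$ a \emph{market} if $S$ is the disjoint union of a base of $M_1$ and a base of $M_2$, and we call such a partition an \emph{allocation}. The rank of $M_i$ is the \emph{demand} of buyer $i$. A price vector $p\in\mathbb R^S$ is \emph{optimal} if, for $\{i,j\}=\{1,2\}$, the complement of every minimum price base of $M_i$ is a base of $M_j$. In other words, whoever comes first leaves a base for the other buyer.

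\begin{conjecture}[D\"utting and V\'egh]\label{conj}
Every market has an optimal price vector.
\end{conjecture}

The conjecture was proved in \cite{BKK} when one matroid is a partition matroid with classes of size at most two and unit bounds, and when both matroids are strongly base orderable. Both proofs swap elements along a fixed pairing between two bases. Such pairings need not exist in rank three, as the graphic matroid $M(K_4)$ shows.

In this paper, we show that \emph{the conjecture holds whenever one buyer has demand at most four}, with no further assumption on either matroid. In particular, it holds for all markets with at most nine items. The theorem below is more general and allows both demands to be large. By a \emph{partition matroid} we mean any direct sum of uniform matroids, and either summand in the statement may be empty.

\begin{theorem}\label{thm:main}
Let $(M_1,M_2)$ be a market with $M_1=M'\oplus P$, where $M'$ has rank or corank at most four and $P$ is a partition matroid. Then an optimal price vector exists. Given the decomposition of $M_1$ and independence oracles, one can be found in polynomial time.
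\end{theorem}

This is a partial result: we do not settle Conjecture~\ref{conj} in general. By the reductions of \cite{BKK}, Theorem~\ref{thm:main} extends to weighted matroids and to matroid rank valuations (Corollary~\ref{cor:ext}).

As in \cite{BKK}, we look for two common bases of $M_1$ and the dual of $M_2$ such that a certain exchange digraph is acyclic. If the two bases are as far apart as possible and both of their orders fail, we find a configuration that we call a \emph{crossing}. In rank three a crossing is contradictory. In rank four it need not be, but it has a rigid structure. This structure supplies a second pair of common bases, and we show that the second pair has no crossing.

One might hope to prove the conjecture by choosing the items one at a time, starting from an arbitrary item that can go to either buyer. Our second result shows that even the first choice can be fatal and is hard to test.

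\begin{theorem}\label{thm:root}
For every odd $k\ge 3$, there is a market of two binary matroids on $2k+2$ items with an item $x$ such that each buyer receives $x$ in some allocation, but $x$ is not a cheapest item in any optimal price vector. Moreover, a deterministic algorithm that decides, for markets on $2k+2$ items, whether a given item is a cheapest item in some optimal price vector needs at least $2^{k-1}$ independence queries.
\end{theorem}

Section~\ref{sec:pairs} translates the pricing problem into a question on pairs of common bases. Section~\ref{sec:cross} introduces crossings and solves the case of rank at most four, apart from one proposition, which is proved in Section~\ref{sec:four}. In Section~\ref{sec:alg} we add the partition matroid and describe the algorithm. Theorem~\ref{thm:root} is proved in Section~\ref{sec:root}.

\section{Prices and pairs of common bases}\label{sec:pairs}

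We use standard matroid terminology \cite{Oxley,Schrijver}. A \emph{triangle} is a circuit of size three, and a \emph{line} and a \emph{plane} are flats of rank two and three, respectively. We write $\chi_A$ for the incidence vector of $A$. The following classical facts can be found in \cite[Chapters 39--41]{Schrijver}.

\begin{proposition}\label{prop:facts}
Let $A$ and $B$ be bases of a matroid $N$.
\begin{itemize}
\item[(a)] If $p(a)<p(b)$ whenever $a\in A$, $b\notin A$ and $A-a+b$ is a base, then $A$ is the unique minimum price base.
\item[(b)] For every $a\in A\setminus B$ there is $b\in B\setminus A$ such that $A-a+b$ and $B-b+a$ are bases.
\item[(c)] Let $|A'|=|A|$. If there is a unique bijection $f\colon A\setminus A'\to A'\setminus A$ such that $A-a+f(a)$ is a base for every $a\in A\setminus A'$, then $A'$ is a base.
\item[(d)] Every vector in the base polytopes of two matroids on the same ground set is a convex combination of incidence vectors of common bases.
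\end{itemize}
\end{proposition}

Given a market, let $N_1=M_1$ and $N_2=M_2^*$. The allocations correspond to the common bases of $N_1$ and $N_2$. A price vector is optimal exactly when all minimum price bases of $N_1$ and all maximum price bases of $N_2$ are common bases.

From now on, $N_1$ and $N_2$ denote matroids on $S$ that have a common base, and $\cB_1,\cB_2$ are their families of bases. For an ordered pair $(A,B)$ of common bases, let $D(A,B)$ be the bipartite digraph with vertex classes $A\cap B$ and $S\setminus(A\cup B)$ in which, for $a\in A\cap B$ and $b\notin A\cup B$,
\[
a\to b \text{ is an arc if } A-a+b\in\cB_1,\qquad
b\to a \text{ is an arc if } B-a+b\in\cB_2 .
\]
We call these \emph{$N_1$-arcs} and \emph{$N_2$-arcs}. The pair $(A,B)$ is \emph{good} if $D(A,B)$ is acyclic. This digraph and the next lemma come from the proof of the partition matroid case in \cite{BKK}.

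\begin{lemma}\label{lem:good}
If $(A,B)$ is good, then there is a price vector for which $A$ is the unique minimum price base of $N_1$ and $B$ is the unique maximum price base of $N_2$.
\end{lemma}
\begin{proof}
Give price $0$ to the elements of $A\setminus B$ and price $|S|+1$ to those of $B\setminus A$. Give the vertices of $D(A,B)$ distinct prices in $\{1,\dots,|S|\}$ that increase along the arcs. Then every exchange from $A$ in $N_1$ increases the price, and every exchange from $B$ in $N_2$ decreases it. The statement follows from Proposition~\ref{prop:facts}(a).
\end{proof}

Replacing both matroids by their duals, and $A,B$ by their complements, reverses all arcs of $D(A,B)$. Hence $(N_1,N_2)$ has a good pair if and only if $(N_1^*,N_2^*)$ has one. Our main task is to prove the following.

\begin{theorem}\label{thm:four}
If $N_1$ and $N_2$ have rank at most four, then they have a good pair.
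\end{theorem}

\section{Splittings and crossings}\label{sec:cross}

\subsection{Splitting a set into two bases}

A set $E$ \emph{splits} in a matroid $N$ if it is the disjoint union of two bases of $N$. In this case $|Z|\le 2r_N(Z)$ for every $Z\subseteq E$. So $E$ contains no loop, and each element of $E$ is parallel to at most one other element of $E$, which we call its \emph{$N$-mate} in $E$.

A \emph{pairing} of $E$ in $N$ is a partition of $E$ into pairs such that every transversal of the pairs is a base of $N$. Part (a) of the next lemma is the argument of Davies and McDiarmid \cite{DM}.

\begin{lemma}\label{lem:pairing}
\begin{itemize}
\item[(a)] If $E$ has a pairing in $N_1$ and a pairing in $N_2$, then $E$ is the disjoint union of two common bases.
\item[(b)] Suppose that $E$ splits in $N$. If $N$ has rank at most two, or if $N$ has rank three and $E$ is the union of two disjoint dependent triples, then $E$ has a pairing in $N$.
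\end{itemize}
\end{lemma}
\begin{proof}
For (a), the two pairings together form a bipartite graph on $E$. Its two colour classes are transversals of both pairings.

In (b), rank one is trivial, and rank two follows from Proposition~\ref{prop:facts}(b). Let $N$ have rank three, and let $T,T'$ be the two dependent triples. Suppose that some $Z\subseteq E$ satisfies $|Z|=2r_N(Z)$ and $1\le r_N(Z)\le 2$. Then $Z$ splits in $N|Z$ and $E\setminus Z$ splits in $N/Z$, and pairings of these two sets combine to a pairing of $E$.

Otherwise $E$ has no parallel pair and no four elements of rank two. Every other triple shares two elements with $T$ or with $T'$, and is therefore independent. We may then take a pair inside $T$, a pair inside $T'$, and the remaining two elements.
\end{proof}

When pairings are not available, we average instead.

\begin{lemma}\label{lem:avg}
Let $A_1,B_1\in\cB_1$ and $A_2,B_2\in\cB_2$ satisfy $\chi_{A_1}+\chi_{B_1}=\chi_{A_2}+\chi_{B_2}$, and let $m=|A_1\setminus B_1|\ge1$.
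\begin{itemize}
\item[(a)] There are common bases $A,B$ with $|A\setminus B|>m/2$.
\item[(b)] If the matroids have rank three, $m=3$ and $e\in A_1\cup B_1$, then there are common bases $A,B$ with $e\in A\setminus B$ and $|A\cap B|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:facts}(d), there is a random common base $R$ whose expected incidence vector is $(\chi_{A_1}+\chi_{B_1})/2$. This vector is $1/2$ on $2m$ elements and integral elsewhere.

For two independent copies $A,B$ of $R$, the expectation of $|A\setminus B|$ is $m/2>0$. Since $A=B$ with positive probability, (a) follows.

For (b), let $f$ be one of the five elements of $(A_1\cup B_1)-e$, and put $q_f=\Pr(f\in R\mid e\in R)$. Then $\Pr(f\in R\mid e\notin R)=1-q_f$. Draw $A$ and $B$ independently from these two conditional distributions. The expectation of $|A\cap B|$ is $\sum_f q_f(1-q_f)\le 5/4$, so $|A\cap B|\le 1$ for some outcome.
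\end{proof}

\subsection{Crossings}

A \emph{crossing} of $(N_1,N_2)$ is a quadruple $(X,Y,s,t)$, where $X$ and $Y$ are disjoint sets and $s,t$ are distinct elements outside $X\cup Y$, such that
\[
X+s,\ Y+t\in\cB_1\setminus\cB_2\qquad\text{and}\qquad X+t,\ Y+s\in\cB_2\setminus\cB_1 .
\]
Its \emph{support} is $X\cup Y\cup\{s,t\}$. The support splits in both matroids, and in each of them it is also the union of two disjoint dependent sets. Lemma~\ref{lem:pairing} therefore gives the following.

\begin{corollary}\label{cor:three}
If $N_1$ and $N_2$ have rank three, then the support of any crossing is the disjoint union of two common bases.
\end{corollary}

Let $N_1$ and $N_2$ have rank four. A \emph{near pair} is an ordered pair $(A,B)$ of common bases with $|A\cap B|=1$. A \emph{crossing of the near pair} is a crossing of the form $(A\setminus B,B\setminus A,s,t)$ with $s,t\notin A\cup B$. The heart of the proof is the next statement, which we prove in Section~\ref{sec:four}.

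\begin{proposition}\label{prop:key}
Let $N_1$ and $N_2$ have rank four and no two disjoint common bases. If there is a near pair, then some near pair has no crossing.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that there is no good pair. Let $r\le4$ be the rank, and let $\rho$ be the maximum of $|A\setminus B|$ over all pairs of common bases. Take any pair $(A,B)$ that attains the maximum.

Let $C$ be the vertex set of a shortest cycle of $D(A,B)$, and write $|C|=2\ell$. The cycle has no chord, so $A\triangle C\in\cB_1$ and $B\triangle C\in\cB_2$ by Proposition~\ref{prop:facts}(c). Applying Lemma~\ref{lem:avg}(a) to $(A\triangle C,B)$ and $(A,B\triangle C)$ gives $\rho>(\rho+\ell)/2$. Also $\ell\le|A\cap B|=r-\rho$. Thus $1\le\ell<\rho$ and $\ell+\rho\le 4$, which forces $\ell=1$ and $\rho\in\{2,3\}$.

The same applies to $D(B,A)$. So there are $a,a'\in A\cap B$ and $b,b'\notin A\cup B$ with
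\[
A-a+b,\ B-a'+b'\in\cB_1\qquad\text{and}\qquad A-a'+b',\ B-a+b\in\cB_2 .
\]
By the maximality of $\rho$, none of these four sets is a common base. In particular, $(a,b)\ne(a',b')$. Put $X=A\setminus B$ and $Y=B\setminus A$. There are three cases.
\begin{itemize}
\item[(i)] If $a=a'$, then $(X,Y,b,b')$ is a crossing after contracting $(A\cap B)-a$ in both matroids.
\item[(ii)] If $b=b'$, then $(X,Y,a',a)$ is a crossing after contracting $(A\cap B)-a-a'+b$ in both matroids.
\item[(iii)] If $a\ne a'$ and $b\ne b'$, then Lemma~\ref{lem:avg}(a), applied to the four displayed sets, gives $\rho>(\rho+2)/2$.
\end{itemize}
In (i) and (ii), the contracted set is independent in both matroids and the contractions have rank $\rho+1$. If $\rho=2$, then Corollary~\ref{cor:three} gives common bases that differ in three elements, which is impossible. Case (iii) is also impossible for $\rho=2$.

Hence $\rho=3$ and $r=4$. The pairs attaining the maximum are exactly the near pairs. For each of them $a=a'$, so each has a crossing by (i). This contradicts Proposition~\ref{prop:key}.
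\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:four}

Throughout this section, $N_1$ and $N_2$ have rank four and no two disjoint common bases. Suppose for contradiction that there is a near pair and that every near pair has a crossing. These assumptions are symmetric in $N_1$ and $N_2$: interchanging the matroids only interchanges $s$ and $t$ in a crossing.

\begin{claim}\label{cl:merge}
If $E$ splits in both matroids, then there are no three distinct elements $z,z_1,z_2\in E$ such that $z$ is parallel to $z_1$ in $N_1$ and to $z_2$ in $N_2$.
\end{claim}
\begin{proof}
Suppose that such elements exist. We reduce to rank three. Let $e$ be a new element and let $S'=(S\setminus\{z,z_1,z_2\})+e$. Obtain $N_1'$ from $(N_1/z)\setminus z_1$ by renaming $z_2$ as $e$, and obtain $N_2'$ from $(N_2/z)\setminus z_2$ by renaming $z_1$ as $e$. Both are matroids of rank three on $S'$. For $T\subseteq S'$, define
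\[
\widehat T=\begin{cases}T+z&\text{if }e\notin T,\\ T-e+z_1+z_2&\text{if }e\in T.\end{cases}
\]
Then $T$ is a base of $N_i'$ if and only if $\widehat T$ is a base of $N_i$.

A splitting of $E$ in $N_i$ separates $z$ from $z_i$. Removing these two elements shows that $(E\setminus\{z,z_1,z_2\})+e$ splits in $N_i'$. By Lemma~\ref{lem:avg}(b), $N_1'$ and $N_2'$ have common bases $A,B$ with $e\in A\setminus B$ and $|A\cap B|\le1$. Since $\widehat A\cap\widehat B=A\cap B$, and since $N_1,N_2$ have no disjoint common bases, $(\widehat A,\widehat B)$ is a near pair.

Let $(X,Y,s,t)$ be a crossing of this near pair. We have $z_1,z_2\in X$ and $z\in Y$, so $(X-z_1-z_2+e,\,Y-z,\,s,\,t)$ is a crossing of $(N_1',N_2')$. By Corollary~\ref{cor:three}, its support is the disjoint union of two common bases $T_1,T_2$ of $N_1'$ and $N_2'$. Exactly one of them contains $e$. Thus $\widehat T_1$ and $\widehat T_2$ are disjoint common bases of $N_1$ and $N_2$, a contradiction.
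\end{proof}

A crossing $(X,Y,s,t)$ of a near pair has \emph{type 1} if $t$ has an $N_1$-mate in $X$ and $s$ has an $N_1$-mate in $Y$. It has \emph{type 2} if $s$ has an $N_2$-mate in $X$ and $t$ has an $N_2$-mate in $Y$. Interchanging the matroids interchanges the types.

\begin{claim}\label{cl:types}
Every crossing of a near pair has type 1 or type 2. In type 2, if $x_1$ and $y_1$ are the $N_2$-mates of $s$ and $t$, then $X-x_1+t$ and $Y-y_1+s$ are triangles of $N_1$.
\end{claim}
\begin{proof}
Let $(A,B)$ be the near pair. The sets $X$ and $Y$ are independent in both matroids. Let $C_1$ be the $N_1$-circuit in $X+t$, and let $C_2$ be the $N_2$-circuit in $X+s$. If $x\in C_1\cap C_2$, then $X-x+s+t$ is a common base disjoint from $B$, which is impossible. So $C_1-t$ and $C_2-s$ are disjoint nonempty subsets of the three-element set $X$, and one of them is a singleton. The same argument applies to $Y$. Therefore:
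\begin{itemize}
\item $t$ has an $N_1$-mate in $X$, or $s$ has an $N_2$-mate in $X$; and
\item $s$ has an $N_1$-mate in $Y$, or $t$ has an $N_2$-mate in $Y$.
\end{itemize}
By Claim~\ref{cl:merge}, neither $s$ nor $t$ has a mate in $X$ for one matroid and a mate in $Y$ for the other. This leaves only the two types.

In type 2, it also follows that $t$ has no $N_1$-mate in $X$. Hence $C_1-t$ has two elements, and it avoids $x_1$. The argument for $Y$ is the same.
\end{proof}

The next claim describes a crossing of type 2 in detail.

\begin{claim}\label{cl:structure}
Let $(X,Y,s,t)$ be a type 2 crossing of a near pair, with support $E$. After possibly replacing it by $(Y,X,t,s)$, we can write $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$ so that the following hold.
\begin{itemize}
\item[(a)] The pairs $\{s,x_1\},\{t,y_1\},\{x_2,y_2\},\{x_3,y_3\}$ form a pairing of $E$ in $N_2$, and the first two are parallel pairs of $N_2$.
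\item[(b)] There is a plane $H$ of $N_1$ with $H\cap E=E-t-x_3$.
\item[(c)] Each of $\{s,x_2,y_3\}$ and $\{x_1,y_1,x_2\}$ spans $H$ in $N_1$. So does $y_3$ together with any two of $s,x_1,y_1$.
\item[(d)] No two elements of $E$ are parallel in $N_1$.
\end{itemize}
\end{claim}
\begin{proof}
Let $x_1,y_1$ be as in Claim~\ref{cl:types}. The set $\{s,x_1,t,y_1\}$ consists of two parallel pairs of $N_2$ and has rank two. After contracting it, $X-x_1$ and $Y-y_1$ are bases. Proposition~\ref{prop:facts}(b) then gives a labelling that satisfies (a).

For the rest of the proof, all matroid notions refer to $N_1$. The sets $T=\{t,x_2,x_3\}$ and $T'=\{s,y_2,y_3\}$ are triangles, and $s\notin\cl(X)$ and $t\notin\cl(Y)$. Each of the five partitions below consists of two transversals of the pairing in (a). As there are no disjoint common bases, each partition has a dependent side.
\begin{align}
\{t,x_1,x_2,y_3\}&\ \big|\ \{s,y_1,y_2,x_3\} \label{p1}\\
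\{t,x_1,x_3,y_2\}&\ \big|\ \{s,y_1,y_3,x_2\} \label{p2}\\
\{s,y_1,x_2,x_3\}&\ \big|\ \{t,x_1,y_2,y_3\} \label{p3}\\
\{s,t,x_3,y_2\}&\ \big|\ \{x_1,y_1,x_2,y_3\} \label{p4}\\
\{s,t,x_2,y_3\}&\ \big|\ \{x_1,y_1,x_3,y_2\} \label{p5}
\end{align}

By \eqref{p1}, we have $y_3\in\cl(X)$ or $x_3\in\cl(Y)$. By \eqref{p2}, we have $y_2\in\cl(X)$ or $x_2\in\cl(Y)$. At most one of $y_2,y_3$ lies in $\cl(X)$, because together they span $s$. Likewise, at most one of $x_2,x_3$ lies in $\cl(Y)$. After possibly swapping the indices $2$ and $3$, we obtain
\begin{equation}\label{eq:inc}
y_3\in\cl(X),\qquad y_2\notin\cl(X),\qquad x_2\in\cl(Y),\qquad x_3\notin\cl(Y).
\end{equation}

By \eqref{p3}, we have $y_1\in\cl(T+s)$ or $x_1\in\cl(T'+t)$. Replacing the crossing by $(Y,X,t,s)$ and relabelling $x_1\leftrightarrow y_1$, $x_2\leftrightarrow y_3$, $x_3\leftrightarrow y_2$ preserves (a) and \eqref{eq:inc}, and swaps these alternatives. So we may assume that $y_1\in\cl(T+s)$.

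Then $T\cup T'$ spans the base $Y+t$. Hence any two elements of $T$ together with any two elements of $T'$ form a base. In particular, the left sides of \eqref{p4} and \eqref{p5} are bases, so their right sides are dependent.

The elements $y_1$ and $x_2$ are not parallel, since otherwise the right side of \eqref{p5} would show that $y_2\in\cl(X)$. Similarly, $x_1$ and $y_3$ are not parallel, since otherwise it would show that $x_3\in\cl(Y)$.

Put $H=\cl(Y)$. This plane contains $s,y_1,y_2,y_3,x_2$, and it contains neither $t$ nor $x_3$. It is spanned by the independent set $\{s,x_2,y_3\}$.

The planes $H$ and $\cl(T+s)$ are distinct, and both contain $s,x_2,y_1$. No two of these three elements are parallel, so they form a triangle. Consequently $\{y_1,x_2,y_3\}$ spans $H$. The right side of \eqref{p4} is dependent, so $x_1\in H$. This proves (b).

The planes $H$ and $\cl(X)$ are distinct, and both contain $x_1,x_2,y_3$. Again no two of them are parallel, so they form a triangle. We now have three triangles,
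\[
\{s,y_3,y_2\},\qquad \{s,x_2,y_1\},\qquad \{x_2,y_3,x_1\},
\]
one on each line spanned by two elements of the independent set $\{s,x_2,y_3\}$. Any two of these lines meet only in the closure of their common spanning element. Hence each of $y_2,y_1,x_1$ lies on exactly one of the three lines, and the six elements of $H\cap E$ are pairwise nonparallel. The remaining elements $t,x_3$ lie outside $H$ and belong to the triangle $T$. This proves (d).

Finally, the line through $x_1,x_2,y_3$ contains neither $y_1$ nor $s$, and the line through $s,x_2,y_1$ does not contain $y_3$. This proves (c).
\end{proof}

We can now derive the contradiction. By Claim~\ref{cl:types} and symmetry, we may assume that some near pair has a crossing of type 2. Label it as in Claim~\ref{cl:structure}, and let
\[
A=\{x_1,y_1,x_2,x_3\},\qquad B=\{s,t,x_2,y_3\}.
\]
Both sets are bases of $N_2$ by (a). Both are bases of $N_1$ by (b) and (c). So $(A,B)$ is a near pair, and it has a crossing $(X',Y',s',t')$ with
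\[
X'=\{x_1,y_1,x_3\},\qquad Y'=\{s,t,y_3\}.
\]

The support of this crossing contains the $N_2$-parallel pair $\{s,x_1\}$. By Claim~\ref{cl:structure}(d) with the matroids interchanged, the crossing does not have type 1. So it has type 2. The elements $x_1,y_1,s,t$ already have $N_2$-mates in $X'\cup Y'$. Hence the $N_2$-mates of $s'$ and $t'$ are $x_3$ and $y_3$.

Apply Claim~\ref{cl:structure}(b) to the new crossing. It gives a plane $H'$ of $N_1$ that contains these two mates and all but one element of $X'\cup Y'$. Thus $H'$ contains $y_3$ and at least two of $s,x_1,y_1$, so $H'=H$ by (c). But $x_3\in H'$ and $x_3\notin H$. This contradiction proves Proposition~\ref{prop:key}. \qed

\section{Algorithm}\label{sec:alg}

We first show that a partition matroid summand can be absorbed into the other matroid. The argument builds on the choice of a farthest common base in \cite{BKK}.

Let $N_1=N'\oplus P$, where $N'$ is a matroid on $S'$ and $P$ is a partition matroid on $S''=S\setminus S'$. Define
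\[
\cB_2'=\{B\cap S' : B\in\cB_2,\ B\cap S''\text{ is a base of }P\}.
\]
This is the family of bases of a matroid $N_2'$ on $S'$. To see this, extend $P^*$ to $S$ by loops, take its matroid union with $N_2$, and contract $S''$. Since $N_1$ and $N_2$ have a common base, the union has rank $r(N_2)+r(P^*)$ and $S''$ is independent in it. Hence $T\subseteq S'$ is a base of the contraction exactly when $T\cup S''$ is the disjoint union of a base of $N_2$ and a base of $P^*$, that is, when $T\in\cB_2'$.

The common bases of $N'$ and $N_2'$ are precisely the sets $B\cap S'$, where $B$ is a common base of $N_1$ and $N_2$.

\begin{lemma}\label{lem:lift}
Let $(A',B')$ be a good pair of $(N',N_2')$. Let $A$ be a common base of $N_1,N_2$ with $A\cap S'=A'$. Among the common bases $B$ with $B\cap S'=B'$, choose one that minimizes $|A\cap B|$. Then $(A,B)$ is a good pair of $(N_1,N_2)$.
\end{lemma}
\begin{proof}
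Every $N_1$-arc of $D(A,B)$ is either an arc of $D(A',B')$ or joins two elements of the same class of $P$.

Suppose that $D(A,B)$ has a cycle inside $S''$, and let $C$ be the vertex set of a shortest one. Then $B\triangle C\in\cB_2$ by Proposition~\ref{prop:facts}(c). This set has as many elements as $B$ in each class of $P$, and it agrees with $B$ on $S'$. So it is a common base, and it contradicts the choice of $B$.

Now suppose that a cycle meets $S'$. It decomposes into $N_1$-arcs inside $S'$ and paths with interior in $S''$. Each such path leads from some $b\in S'\setminus(A\cup B)$ to some $a\in S'\cap A\cap B$.

For given $b$ and $a$, let $Q$ be the vertex set of a shortest path of this kind. The $N_2$-arcs of the path form the only perfect matching of $Q$ by $N_2$-arcs, since any other would contain a shortcut. Hence $B\triangle Q\in\cB_2$. As before, its intersection with $S''$ is a base of $P$. Therefore $B'-a+b\in\cB_2'$, so $b\to a$ is an arc of $D(A',B')$.

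Replacing every path by the corresponding arc gives a closed walk in $D(A',B')$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_1=M_1$, $N_2=M_2^*$ and $N'=M'$. The algorithm is as follows.
\begin{enumerate}
\item List the common bases of $N'$ and $N_2'$, and find a good pair $(A',B')$ among them.
\item Extend it to a good pair $(A,B)$ of $(N_1,N_2)$ as in Lemma~\ref{lem:lift}.
\item Output the prices given by Lemma~\ref{lem:good}.
\end{enumerate}
The matroids $N'$ and $N_2'$ have rank or corank at most four. So the pair in Step 1 exists, by Theorem~\ref{thm:four} and duality. There are $O(|S|^4)$ sets to examine, and membership in $\cB_2'$ is tested by matroid intersection. Step 2 is a weighted matroid intersection problem, and Step 3 is a topological sort. Thus the running time is polynomial.
\end{proof}

The following consequences use the reductions of \cite{BKK}. We include the short proofs to show that the hypothesis on $M_1$ is preserved.

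\begin{corollary}\label{cor:ext}
Let $M_1=M'\oplus P$ be as in Theorem~\ref{thm:main}, and let $M_2$ be any matroid on $S$.
\begin{itemize}
\item[(a)] Suppose that $(M_1,M_2)$ is a market, and let $w_1,w_2\in\mathbb R^S$. There is a price vector $p$ such that, for $i=1,2$, every base of $M_i$ maximizing $w_i-p$ is the bundle of buyer $i$ in an allocation $(B_1,B_2)$ that maximizes $w_1(B_1)+w_2(B_2)$.
\item[(b)] Suppose that buyer $i$ values each bundle at its rank in $M_i$, and buys a bundle maximizing value minus price. There are static positive prices that give maximum welfare for either order of arrival and any tie-breaking.
\end{itemize}
\end{corollary}
\begin{proof}
(a) By Frank's weight splitting theorem \cite{Frank}, there is $q\in\mathbb R^S$ such that an allocation $(B_1,B_2)$ has maximum weight exactly when each $B_i$ maximizes $w_i-q$ over the bases of $M_i$. These maximizers are the bases of a matroid $\widetilde M_i$. The matroid $\widetilde M_1$ is the direct sum of a partition matroid and a matroid with the same rank and corank as $M'$. So the market $(\widetilde M_1,\widetilde M_2)$ has an optimal price vector $\tilde p$. Then $p=q+\varepsilon\tilde p$ works for small $\varepsilon>0$.

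(b) Choose bases $B_1,B_2$ of $M_1,M_2$ with $|B_1\cup B_2|$ maximum. This number is the maximum welfare. Put $I=B_1\cap B_2$, $S_0=B_1\triangle B_2$ and $M_i^0=(M_i/I)|S_0$. Then $(M_1^0,M_2^0)$ is a market. The hypothesis on $M_1$ is closed under minors, so this market has an optimal price vector. Shift and scale it into $[1/2,3/4]$. Give price $1/4$ to the items of $I$ and price $2$ to all other items.

If buyer $i$ comes first, she buys $I$ together with a minimum price base of $M_i^0$. The rest of $S_0$ is independent for the other buyer, who buys all of it. The welfare is $|B_1\cup B_2|$.
\end{proof}

\section{Prescribing the cheapest item}\label{sec:root}

The construction uses the parity obstruction of binary spikes. For $k=3$, this is the familiar example of $M(K_4)$ and its three perfect matchings. A related binary example, for a colouring problem, appears in \cite[Appendix A]{BCKS}. The query bound uses the standard method of hiding a relaxed circuit-hyperplane; compare \cite{JK,BS}.

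\begin{proof}[Proof of Theorem~\ref{thm:root}]
Let $Z=\{u_1,v_1,\dots,u_k,v_k\}$ and $S=Z\cup\{x,y\}$. In this proof, a \emph{transversal} is a set containing exactly one element of each pair $\{u_i,v_i\}$ and nothing else. It is \emph{even} or \emph{odd} according to the number of elements $v_i$ in it. Since $k$ is odd, the complement in $Z$ of an even transversal is odd.

Let $e_1,\dots,e_k,f$ be a basis of $\mathbb F_2^{k+1}$, and put $h=e_1+\dots+e_k$. Let $L$ be the binary matroid on $Z$ represented by $u_i\mapsto e_i$ and $v_i\mapsto e_i+h$. The matrix of a transversal containing $j$ elements $v_i$ is the identity plus a matrix of rank at most one, and its determinant is $1+j$ modulo $2$. So a transversal is a base of $L$ exactly when it is even.

Let $M_1$ be the direct sum of $L$ and a parallel pair $\{x,y\}$. Let $M_2$ be represented by
\[
u_i\mapsto e_i,\qquad v_i\mapsto e_i+f,\qquad x\mapsto f+h,\qquad y\mapsto f .
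\]
Then $(M_2/x)|Z=L$, while the bases of $(M_2/y)|Z$ are exactly the transversals. The two allocations
\begin{gather*}
(\{u_1,\dots,u_k,x\},\ \{v_1,\dots,v_k,y\}),\\
(\{u_1,v_1,u_3,\dots,u_k,y\},\ \{u_2,v_2,v_3,\dots,v_k,x\})
\end{gather*}
show that either buyer can receive $x$.

Suppose that $x$ is a cheapest item in an optimal price vector. Order the items by price with $x$ first, and run the greedy algorithm in both matroids. In $M_1$ it returns $T+x$, where $T$ is the greedy base of $L$. In $M_2$ it returns a base that contains $x$. This base avoids $y$, because its complement is a base of $M_1$. Since $(M_2/x)|Z=L$, it is also $T+x$.

It follows that $(Z\setminus T)+y$ is a base of both matroids. So $Z\setminus T$ is a transversal and a base of $L$. The same then holds for $T$. Both transversals are therefore even, which is impossible.

For the query bound, let $R$ be an odd transversal. Its vectors in $L$ sum to zero and have rank $k-1$, so $R$ is a circuit. Adding any other element of $Z$ spans $h$, and hence every $e_i$. Thus $R$ is also a hyperplane, and declaring it to be a base gives a matroid $L_R$ \cite{Oxley}. Let $M_1^R$ be obtained from $M_1$ by replacing $L$ with $L_R$.

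In the market $(M_1^R,M_2)$, give price $0$ to $x$, price $1$ to $Z\setminus R$, and price $2$ to $R+y$. In both matroids the unique minimum price base is $(Z\setminus R)+x$, and its complement $R+y$ is a base of both. So these prices are optimal, and $x$ is the cheapest item.

The independence oracles of $M_1$ and $M_1^R$ differ only on sets whose intersection with $Z$ is $R$. There are $2^{k-1}$ odd transversals. An algorithm that makes fewer queries on $(M_1,M_2)$ therefore gives the same answer on some $(M_1^R,M_2)$, and one of the two answers is wrong.
\end{proof}

\section{Conclusion}

We have proved the conjecture of D\"utting and V\'egh when one matroid, apart from a partition matroid summand, has rank or corank at most four. In rank at most four, some pair of common bases at maximum distance is good, although an arbitrary such pair need not be the one that the proof selects.

Theorem~\ref{thm:root} shows that a general proof cannot start from an arbitrary cheapest item. For $k=3$, the market in that theorem has optimal prices by Theorem~\ref{thm:main}, but none of them makes $x$ cheapest.

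In rank five, the two circuits in the proof of Claim~\ref{cl:types} can both be triangles, so that argument no longer yields a parallel pair. We do not know how to handle this case. Does every market in which one buyer has demand five admit an optimal price vector?

\end{document}
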